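# Geometric analysis of localized jump points in fast-slow PDEs with small diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a fast-slow reaction-diffusion system with S-shaped kinetics when both the time scale $\varepsilon$ and the diffusivity $d$ of the fast variable tend to zero. This includes the fast-reaction limit $d=\varepsilon$. An inhomogeneous solution first reaches a fold of the critical manifold at a single point in space, where the limit problem has no spectral gap. We resolve this singularity by a blow-up that acts on the domain as well as on the state variables. The rescaling chart contains a distinguished ancient solution of $U_T=\Delta U+U^2+T-X\cdot BX$, whose explosion time determines the delay of the jump for every ratio $d/\varepsilon$. The Airy constant of the ODE theory gives the right delay only if $d\ll\varepsilon$. For $d\gg\varepsilon^2$ we also continue the singular limit through any number of nondegenerate jumps, and find that it obeys a nonlocal hysteresis law. We use neither a Galerkin truncation nor closeness to constant states.

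## 1. Introduction

On the flat torus $\mathbb T^N$, $N\ge1$, consider

$$
\begin{aligned}
\varepsilon\,\partial_tu&=d\,\Delta u+f(u,v),\\
\partial_tv&=D\,\Delta v+g(u,v,x),
\end{aligned}
\qquad (u,v)|_{t=0}=(u_{\rm in},v_{\rm in}),\tag{1.1}
$$

where $D>0$ is fixed and $\varepsilon,d>0$ are small. The choice $d=\varepsilon$ gives the fast-reaction system $\partial_tu=\Delta u+f/\varepsilon$. The choice $d=\varepsilon^2$ is the usual scaling for excitable and oscillatory media [20].

We assume that $f$ is smooth, that $f_v>0$, and that $\{f=0\}$ is the graph $v=\Phi(u)$. Here $\Phi(\pm\infty)=\pm\infty$, and $\Phi$ has exactly two critical points $u_L<u_R$, both nondegenerate. The FitzHugh–Nagumo nonlinearity $f=u-u^3+v$ is the standard example. The fold values are $v_+=\Phi(u_L)$ and $v_-=\Phi(u_R)$, and the attracting branches of the critical manifold are

$$h_-:(-\infty,v_+]\to(-\infty,u_L],\qquad h_+:[v_-,\infty)\to[u_R,\infty).$$

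The *Maxwell value* $v_M\in(v_-,v_+)$ is the unique zero of $v\mapsto\int_{h_-(v)}^{h_+(v)}f(u,v)\,du$.

The function $g$ is smooth and bounded; an unbounded $g$ can be cut off outside the range of interest. The initial data lie on the lower side of the fold: $u_{\rm in}\le u_L$ is continuous and $v_{\rm in}<v_+$ is smooth.

After an initial layer, the solution follows $u=h_-(v)$ until $\max_xv$ reaches $v_+$. We ask when the ensuing jump takes place, which part of the domain jumps, and what the singular limit is afterwards.

### Background

For ODEs the answer is classical [15, 17]. The jump is delayed by $\Omega_0\varepsilon^{2/3}$ in normalized units, where $-\Omega_0\approx-2.338$ is the first zero of the Airy function. Krupa and Szmolyan [15] obtained this by blowing up the fold point.

For PDEs, Engel and Kuehn [11] introduced the idea on which this paper rests: the spatial domain should be one of the variables of the blow-up, so that each chart carries its own PDE on its own domain. They applied it to Galerkin truncations near a transcritical point. The fold was treated in a similar way in [12], for truncated systems with $d=1$ and nearly constant data. In both works the domain shrinks under the blow-up, and the constant mode dominates.

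The outlook of [12] names fast reactions, small diffusion and heterogeneous media as further classes in which a loss of normal hyperbolicity has to be understood. For fast reactions, slow manifolds are available in the normally hyperbolic regime [16]. At a fold, the limiting linearization is multiplication by $f_u(h_-(v),v)$, and its essential spectrum reaches zero. Hence there is no finite set of critical modes to which one could reduce. We therefore give the domain a weight that makes it expand under the blow-up.

### Main result

For a symmetric positive definite matrix $B$, the equation

$$\partial_TU=\Delta U+U^2+T-X\cdot BX,\qquad X\in\mathbb R^N,\tag{1.2}$$

has a unique ancient solution $U_B$ for which $U_B+(X\cdot BX-T)^{1/2}$ is bounded on $T\le-1$. This solution explodes at a finite time $\Omega(B)$; see Proposition 3.3.

**Theorem 1.1.** *Let $\varepsilon,d\to0$ in (1.1).*

- *(nucleation) If the first contact with a fold is generic and occurs at time $t_c$, then the jump occurs at time*
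$$t_c+(1+o(1))\,(\varepsilon^2/\omega)^{1/3}\,\Omega(dA/\varepsilon).$$
*The number $\omega$ and the matrix $A$ are given by Taylor coefficients at the contact point. No relation between $\varepsilon$ and $d$ is required.*
- *(invasion) If also $\varepsilon^2/d\to0$, the solution converges through all successive jumps, as long as the limit is nondegenerate. When a point in the lower state reaches $v_+$, its whole connected component in $\{v>v_M\}$ switches to the upper state, and nothing else does. The symmetric rule holds at $v_-$.*

The precise statement is Theorem 5.1. We also prove

$$\max\Big\{\Omega_0,\Big(\frac{\operatorname{tr}B}{18}\Big)^{2/3}\Big\}\le\Omega(B)\le\Omega_0(1+2\operatorname{tr}B)^{2/3},\qquad \Omega(B)>\Omega_0,\tag{1.3}$$

and show that the upper bound is sharp to first order as $B\to0$. There are thus three regimes:

- For $d\ll\varepsilon$ the ODE law holds.
- In the fast-reaction limit the exponent $2/3$ survives, but the constant is strictly larger and depends on the curvature of $v$.
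- For $d\gg\varepsilon$ the delay is asymptotic to $\Lambda(A)(d^2/\omega)^{1/3}$, with a constant $\Lambda(A)>0$.

### Related recent work

Center manifold reductions for dynamic bifurcations in PDEs require a spectral gap [3]. Jelbart, Kuehn and Martínez Sánchez [14] include $x$ in the blow-up on the real line. They treat transcritical and pitchfork points with a spatially constant parameter, where the relevant manifolds consist of constant functions.

The interface limits of Chen [9] and of Soravia and Souganidis [19] concern the bistable range $v_-<v<v_+$, in which no fold is reached. Wave trains that do pass near folds are studied in [2]. If one species does not diffuse, fast reactions can lead to Young measures [18] or to a play operator [13], and pointwise relay laws are expected for S-shaped kinetics [10]. To our knowledge, neither part of Theorem 1.1 was known, even for $N=1$ and $d=\varepsilon$.

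Our estimates use upper and lower solutions, as in the work of Butuzov, Nefedov and Schneider on exchange of stability [8]. The convex transformation in Lemma 3.4 adapts a device of Brezis, Cazenave, Martel and Ramiandrisoa [7], and serves here to establish complete explosion in the spirit of Baras and Cohen [4]. Section 4 uses classical compactly supported subsolutions [1, 6] and describes phases by open sets, as in [5].

### Structure of the paper

Section 2 introduces the limit problems before and after a jump. Section 3 analyzes the blow-up in three charts, and Section 4 describes how the new phase spreads. Section 5 proves the detailed version of Theorem 1.1. Section 6 discusses the scope of the result.

## 2. Analysis of the system before blow-up

### 2.1. Solution theory and a local barrier

Since $g$ is bounded, $v$ is bounded on bounded time intervals, and large constants are barriers for $u$. Hence solutions are global. On bounded time intervals, $u$ is bounded and $v$ is bounded in $C^{1+\gamma,(1+\gamma)/2}$ for each $\gamma<1$, uniformly in $\varepsilon$ and $d$.

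We apply the comparison principle only to the scalar equation for $u$, regarding $v$ as a given coefficient. Barriers are locally Lipschitz and satisfy their inequalities in the sense of distributions. The letters $c,C$ denote positive constants independent of $\varepsilon,d$.

**Lemma 2.1.** *Suppose that on $B_r(x_0)\times[s_0,s_1]$ we have $u\le w_2$ and $f(w,v)\le-c$ for all $w\in[w_1,w_2]$. If $4Nd(w_2-w_1)\le cr^2$, then*

$$u(x_0,t)\le w_1\qquad\text{for}\qquad s_0+2\varepsilon(w_2-w_1)/c\le t\le s_1 .$$

*The symmetric lower bound also holds.*

*Proof.* The function

$$W=w_2-(w_2-w_1)\min\Big\{1,\frac{c(t-s_0)}{2\varepsilon(w_2-w_1)}\Big\}\Big(1-\frac{|x-x_0|^2}{r^2}\Big)$$

takes values in $[w_1,w_2]$ and equals $w_2$ on the parabolic boundary. It satisfies $\varepsilon W_t-d\Delta W\ge-c$, so it is a supersolution. ∎

We often use two consequences. Suppose that $v$ converges locally uniformly to $\tilde v$. Then, for positive times, all limit values of $u$ lie between the smallest and the largest zero of $f(\cdot,\tilde v)$. If moreover $\tilde v<v_+$ and $u\le u_L+o(1)$ nearby, then $u\to h_-(\tilde v)$. Both facts remain valid up to an $(\varepsilon,d)$-dependent final time.

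### 2.2. Generic jump points and their normal form

Let $v^0$ solve the reduced problem

$$\partial_tv^0=D\Delta v^0+S,\qquad S=g(h_-(v^0),v^0,x),\qquad v^0|_{t=0}=v_{\rm in},$$

up to the first time $t_c<\infty$ at which $\max v^0=v_+$. Continue $v^0$ beyond $t_c$ with the frozen source $S(\cdot,t_c)$. Since $h_-$ is Hölder continuous, Schauder theory gives $v^0\in C^{2+\gamma,1+\gamma/2}$ for some $\gamma>0$.

**Definition 2.2.** The first contact is *generic* if $v^0(\cdot,t_c)=v_+$ at exactly one point $x_c$, and

$$\nu:=\partial_tv^0(x_c,t_c)>0,\qquad A:=-\frac1{2\nu}\nabla^2v^0(x_c,t_c)\ \text{ is positive definite}.$$

In this case we put $\omega=\frac12\nu f_{uu}f_v>0$, with the derivatives evaluated at $(u_L,v_+)$.

Translate $(x_c,t_c)$ to the origin and replace

$$u\mapsto\frac{f_{uu}}{2\sqrt\omega}(u-u_L),\qquad v\mapsto\frac{v-v_+}{\nu},\qquad(\varepsilon,d)\mapsto\frac{(\varepsilon,d)}{\sqrt\omega}.$$

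This preserves the form of (1.1) and the ratio $d/\varepsilon$. With $q(x)=x\cdot Ax$, it gives $u_L=v_+=0$, $\omega=1$ and

$$f=u^2+v+O(|u|^3+|uv|+v^2),\qquad v^0=t-q(x)+o(|t|+|x|^2).\tag{2.1}$$

### 2.3. The limit problem after a jump

In the original variables, the limit is described by an open set $P(t)\subset\mathbb T^N$, the upper phase, and by

$$\partial_tv=D\Delta v+g(u,v,x),\qquad u=\begin{cases}h_+(v)&\text{in }P(t),\\h_-(v)&\text{elsewhere},\end{cases}\tag{2.2}$$

with $v|_{t=0}=v_{\rm in}$ and $P(0)=\emptyset$.

**Definition 2.3.** A solution of (2.2) on $[0,t_{\max})$ is *regular* if there is a locally finite set of switching times $t_i>0$ such that the following conditions hold.

- **(R1)** The interface $\Gamma(t)=\partial P(t)$, possibly empty, lies in $\{v=v_M,\ \nabla v\ne0\}$. For $s$ near $t$, the set $P(s)$ equals $\{v(\cdot,s)>v_M\}$ inside a thin neighbourhood of $\Gamma(t)$ and equals $P(t)$ outside it. At $t_i$ this holds from each side, with limits $P(t_i\pm)$.
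- **(R2)** We have $v>v_-$ on $P(t)$ and $v<v_+$ off $P(t)$ for $t\ne t_i$. The same holds for $P(t_i+)$.
- **(R3)** The set $P(t_i-)$ violates (R2) at exactly one point $x_i$, and $\partial_tv(x_i,t_i-)\ne0$.
  - If $v(x_i,t_i)=v_+$, then $P(t_i+)=P(t_i-)\cup G_i$, where $G_i$ is the component of $\{v(\cdot,t_i)>v_M\}$ containing $x_i$.
  - If $v(x_i,t_i)=v_-$, then $P(t_i+)=P(t_i-)\setminus\overline{G_i}$, where $G_i$ is the component of $\{v(\cdot,t_i)<v_M\}$ containing $x_i$.

**Example 2.4.** Let $g=\chi(u)-D\Delta\psi(x)$, where $\chi=1$ for $u\le u_L$ and $\chi=-1$ for $u\ge u_R$. Let $v_{\rm in}-\psi$ be constant, and suppose that $\psi$ has unique, nondegenerate global maximum and minimum points. The first contact is generic, with $A=-\frac12\nabla^2\psi(x_c)$. If

$$\operatorname{osc}\psi<\min\{v_+-v_M,\ v_M-v_-\},$$

then every $G_i$ is the whole torus. The regular solution is $v=\psi+m(t)$ with $m'=\pm1$. It exists for all time and oscillates with period $2(v_+-v_--\operatorname{osc}\psi)$. If $\operatorname{osc}\psi>v_+-v_M$, then $G_1$ is a proper subset of the torus.

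## 3. Blow-up analysis through the singularity

We work in the coordinates (2.1), so that the initial time is $-t_c$. The terms $\varepsilon u_t$, $d\Delta u$, $u^2$, $t$ and $q(x)$ all have the same weight under

$$u=\bar r\bar u,\qquad v=\bar r^2\bar v,\qquad x=\bar r\bar x,\qquad t=\bar r^2\bar t,\qquad(\varepsilon,d)=\bar r^3(\bar\varepsilon,\bar d).$$

The blown-up torus has size $1/\bar r$ and becomes $\mathbb R^N$ at $\bar r=0$. Throughout, we set

$$\delta=(\varepsilon+d)^{1/3}.$$

### 3.1. Analysis in the first chart

The entry chart is given by $\bar t=-1$. With $r_1=|t|^{1/2}$ and $s=-\log|t|$, the fast equation reads

$$\varepsilon_1\big(\partial_su_1+\tfrac12x_1\cdot\nabla u_1-\tfrac12u_1\big)=d_1\Delta u_1+u_1^2+v_1+O(r_1)$$

on an expanding domain. At $r_1=\varepsilon_1=d_1=0$, the reduced solution is $v_1=-1-q(x_1)$, $u_1=-(1+q(x_1))^{1/2}$. The linearization there is at most $-2$, so normal hyperbolicity has been restored. We can therefore follow the solution as long as $\varepsilon_1+d_1=\delta^3|t|^{-3/2}$ is small. We write the estimate in the original variables.

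**Proposition 3.1.** *There is $T_0>0$ such that, for small $\delta$ and $t\le-T_0\delta^2$,*

$$u\le0,\qquad\|v-v^0\|_\infty\le C\delta^3|\log\delta|.$$

*Proof.* First consider an initial layer of length $\tau_0=C_1\varepsilon|\log\delta|$. During it, $|v-v_{\rm in}|\le C\tau_0$. Take $m=C_2(\tau_0+d)$ and $z=C_2e^{-c(t+t_c)/\varepsilon}$, with $C_2$ large and $c$ small. Then

$$h_-(v_{\rm in}-m)-z\qquad\text{and}\qquad\min\{0,\ h_-(v_{\rm in}+m)+z\}$$

are lower and upper barriers. Indeed, $h_-(v_{\rm in}\pm m)$ is bounded in $C^2$ and stays away from the fold. Hence the restoring part of $f$ has size at least $cz$ where the barriers are negative, and the shift by $m$ absorbs the remaining errors. For $C_1=3/c$, both $u-h_-(v^0)$ and $v-v^0$ are $O(\delta^3|\log\delta|)$ at the end of the layer.

Let $e(t)=\sup_{s\le t}\|(v-v^0)(s)\|_\infty$. Fix $t_*\le-T_0\delta^2$ after the layer, and suppose that $e(t_*)\le\delta^2$. Genericity gives $-v^0\ge c|t|$ for $t\le0$. Since $-v^0$ is nonnegative and bounded in $C^2$, we also have $|\nabla v^0|^2\le C|v^0|$. Put

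$$m=e(t_*)+C_3\delta^3\big(|t_*|^{-1/2}+|\log\delta|\big),\qquad H^\pm=h_-(v^0\pm m).$$

If $T_0$ is large, then $m\le|v^0|/2$ for $t\le t_*$. The bounds $|h_-'(v)|\le C|v|^{-1/2}$ and $|h_-''(v)|\le C|v|^{-3/2}$ give

$$|\varepsilon\partial_tH^\pm-d\Delta H^\pm|\le C\delta^3|t_*|^{-1/2}.$$

On the other hand, $\mp f(H^\pm,v)\ge c(m-e(t_*))$. For large $C_3$, the functions $H^\pm$ are therefore barriers from the end of the layer up to $t_*$. We obtain $u\le0$ and

$$\|(u-h_-(v^0))(t_*)\|_\infty\le Cm|t_*|^{-1/2}.$$

The equation for $v-v^0$ now yields

$$e(t)\le C\delta^3|\log\delta|+C\int_{-t_c}^t\Big(\frac{e(s)+\delta^3|\log\delta|}{|s|^{1/2}}+\frac{\delta^3}{|s|}\Big)ds .$$

Gronwall's inequality gives $e\le C\delta^3|\log\delta|$. By continuity, this also justifies the assumption $e\le\delta^2$. ∎

### 3.2. Analysis in the second chart

The rescaling chart is given by $\bar\varepsilon+\bar d=1$. Write $x=\delta X$, $t=\delta^2T$, $u=\delta U$, and set $\alpha=\varepsilon/\delta^3$, $\beta=d/\delta^3$. The limiting equation is

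$$\mathcal PU=U^2+\sigma,\qquad\mathcal P=\alpha\partial_T-\beta\Delta,\qquad\sigma=T-q(X).\tag{3.1}$$

We first allow arbitrary $\alpha,\beta>0$. A rescaling turns (3.1) into (1.2) with $B=\beta A/\alpha$ and divides time by $\alpha^{2/3}$.

Call a function on $\mathbb R^N\times(-\infty,T_1]$ *admissible* if it is locally Lipschitz, bounded above, and bounded below by $-C(1+|X|+|T|^{1/2})$.

**Lemma 3.2.** *Let $V$ be an admissible subsolution and $W$ an admissible supersolution of (3.1). If $V+W\le-1$ for all sufficiently negative $T$, then $V\le W$.*

*Proof.* The function $Z=(V-W)_+$ satisfies $\mathcal PZ\le(V+W)Z$. For very negative $T$ it is thus a subsolution of $\mathcal P+1$. The function $e^{-T/(2\alpha)}(4N\beta+|X|^2)$ is a supersolution of this operator, and every positive multiple of it dominates $Z$ at infinity. Hence $Z=0$ for very negative $T$. The Phragmén–Lindelöf principle extends this up to $T_1$, because $V+W$ is bounded above. ∎

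Let $R(s)=\mathrm{Ai}'(-s)/\mathrm{Ai}(-s)$ for $s<\Omega_0$. It solves $R'=R^2+s$, has a pole at $\Omega_0$, and satisfies $R=-|s|^{1/2}+O(|s|^{-1})$ as $s\to-\infty$. With $\varphi(s)=\mathrm{Ai}(-s)$ we have

$$(\varphi^2R')'=\varphi^2,\qquad(\varphi^2R'')'=2\varphi^2R'^2.$$

Integrating from $-\infty$ shows that $R'>0$ and $R''>0$. The function $R_k(s)=k^{1/3}R(k^{-2/3}s)$ solves $kR_k'=R_k^2+s$.

**Proposition 3.3.** *Equation (3.1) has a unique ancient solution $U$, bounded above on compact time intervals of its existence, for which $U+|\sigma|^{1/2}$ is bounded on $T\le-1$. It is nondecreasing and convex in $T$. With $k=\alpha+2\beta\operatorname{tr}A$, it satisfies*

$$U\ge R_k(\sigma),\qquad U\le-|\sigma|^{1/2}\quad\text{for }T<0.\tag{3.2}$$

*Its supremum tends to infinity at a finite time $\alpha^{2/3}\Omega(\beta A/\alpha)$. The function $\Omega$ satisfies (1.3), and*

$$\Omega(B)=\Omega_0\big(1+\tfrac43\operatorname{tr}B+o(\operatorname{tr}B)\big)\quad(B\to0),\qquad\kappa^{-2/3}\Omega(\kappa A)\to\Lambda(A)>0\quad(\kappa\to\infty).$$

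*Proof. Existence.* We compute

$$\mathcal PR_k(\sigma)=kR_k'-4\beta|AX|^2R_k''\le R_k^2+\sigma .$$

For $T<0$, the function $|\sigma|^{1/2}$ is convex in $X$ and decreasing in $T$. Hence $-|\sigma|^{1/2}$ is a supersolution, and it lies above $R_k(\sigma)$ because $R_k'>0$. Solving on an exhausting family of cylinders and using interior estimates gives an ancient solution between these barriers.

The same construction, with a spatially constant supersolution, continues $U$ as long as it is bounded above. Lemma 3.2 gives uniqueness and (3.2).

For $h>0$, both $U(\cdot,T+h)$ and $\frac12[U(\cdot,T+h)+U(\cdot,T-h)]$ are supersolutions. This proves monotonicity and convexity.

*Bounds.* Now take $\alpha=\beta=1$ and $A=B$. The subsolution $R_k(\sigma)$ gives the upper bound in (1.3), and the supersolution $R(T)$ gives $\Omega\ge\Omega_0$.

Let $b^3=\operatorname{tr}B/18$, $p=(q+b^2)^{1/2}$ and $W=-p/2$. Since $|BX|^2\le q\operatorname{tr}B$, we have $-\Delta W\ge9b^5/p^3$. For $T\le b^2$,

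$$W^2+\sigma\le2b^2-\tfrac34p^2 .$$

If $p^2\ge8b^2/3$, the right-hand side is nonpositive. Otherwise $9b^5/p^3>2b^2$. So $W$ is a supersolution, and $\Omega\ge b^2$.

*Small $B$.* Fix a small $\eta>0$ and put $k=1+2(1-\eta)\operatorname{tr}B$. The function $R''$ is bounded on $(-\infty,s_1]$, where $s_1=\Omega_0-\eta$. If $4\operatorname{tr}B\,\sup_{s\le s_1}R''\le\eta$, then $R_k(T-(1-\eta)q)$ is a supersolution for $T\le k^{2/3}s_1$.

For later times we use the spatially constant supersolution

$$k^{1/3}R\big(s_1+k(k^{-2/3}T-s_1)\big).$$

This yields $\Omega(B)\ge k^{2/3}(s_1+\eta/k)$. Together with the upper bound, letting $B\to0$ and then $\eta\to0$ proves the expansion.

*Dependence on $\kappa$.* By Lemma 3.2, $\Omega(\kappa B)$ is nondecreasing in $\kappa$. The expansion thus implies $\Omega(B)>\Omega_0$ for every $B$.

Finally, $\kappa^{-2/3}\Omega(\kappa A)$ is the explosion time of (3.1) for $\alpha=1/\kappa$ and $\beta=1$. Since $U_T\ge0$, the solution for a given $\alpha$ is a subsolution for every smaller $\alpha$. This time is therefore nonincreasing in $\kappa$, and its limit is positive by (1.3). ∎

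From now on $\alpha+\beta=1$, and $\Omega_\alpha$ denotes the explosion time of $U$. With $C_*=2+\Omega_0(1+2\operatorname{tr}A)^{2/3}$, we have

$$c\le\Omega_\alpha\le C_*-2,\qquad U\ge-|\sigma|^{1/2}-C,\tag{3.3}$$

uniformly in $\alpha$.

The next lemma trades a small loss of time for an arbitrarily large gain in amplitude. It removes the need to know the shape of the explosion.

**Lemma 3.4.** *For $0<\eta<1$ there are $K=K(\eta)>0$ and convex Lipschitz functions $\Psi_n$ with the following properties:*

- *$\Psi_n(z)=z$ for $z\le0$, and $\Psi_n'\ge1$;*
- *$\Psi_n(K)\to\infty$ as $n\to\infty$;*
- *if $V$ is a subsolution of (3.1), then so is $\Psi_n(V(X,T-\eta))$ for $T\le C_*$.*

*Proof.* Let $\Psi(z)=z$ for $z\le0$, and let $\Psi$ solve

$$(z^2+C_*-\eta)\Psi'=\Psi^2+C_*,\qquad\Psi(0)=0,$$

for $z>0$. Then $\Psi\ge z$ and $\Psi'\ge1$. Moreover $(z^2+C_*-\eta)\Psi''=2\Psi'(\Psi-z)\ge0$, so $\Psi$ is convex. It tends to infinity at a finite point $K$, because

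$$\int_0^\infty\frac{dz}{z^2+C_*-\eta}>\int_0^\infty\frac{dz}{z^2+C_*}.$$

Choose $z_n\uparrow K$, and let $\Psi_n$ be $\Psi$ continued by its tangent beyond $z_n$. The expression $\Psi_n^2+C_*-(z^2+C_*-\eta)\Psi_n'$ vanishes on $(0,z_n]$. For $z>z_n$ its derivative is $2\Psi_n'(\Psi_n-z)\ge0$. Since $\Psi_n'\ge1$, it follows that

$$\Psi_n'(z)(z^2+\sigma-\eta)\le\Psi_n(z)^2+\sigma\qquad\text{for all }z\in\mathbb R,\ \sigma\le C_* .$$

Convexity gives $\mathcal P\Psi_n(V)\le\Psi_n'(V)\mathcal PV$, and the claim follows. ∎

**Proposition 3.5.** *Let $0<\eta<1$ and $K=K(\eta)$. There are $L,r>0$, independent of $\alpha$, such that:*

1. *$U<K$ for $T<\Omega_\alpha-\eta$. On bounded subsets of $\{T\le\Omega_\alpha-2\eta\}$, the function $U$ is Lipschitz in $T$, uniformly in $\alpha$.*
2. *There is a first time $T_*\in[\Omega_\alpha-\eta,\Omega_\alpha)$ at which $\sup U=K+1$. Moreover,*
$$U\le-(1-\eta/4)\,q(X)^{1/2}\qquad\text{for }|X|\ge L,\ T\le T_* .$$
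3. *$U(\cdot,T_*)\ge K$ on a ball of radius $r\sqrt\beta$ centered at a point $X_*$ with $|X_*|\le L$.*

*Proof.* By Lemmas 3.2 and 3.4, $\Psi_n(U(X,T-\eta))\le U(X,T)$ for $T<\Omega_\alpha$. Letting $n\to\infty$ proves the bound in (1). The Lipschitz estimate follows from this bound, (3.3) and convexity in $T$.

For (2), suppose that $U\le M_0$ up to some time $T_1<\Omega_\alpha$. For large $|X_0|$, put $p_0=(1-\eta/4)q(X_0)^{1/2}$ and

$$W=-p_0+(M_0+p_0)|X-X_0|^2 .$$

On $B_1(X_0)\times[-1,T_1]$ we have $\mathcal PW\ge-2N(M_0+p_0)$ and $W^2+\sigma\le-c\eta p_0^2$. So $W$ is a supersolution once $|X_0|\ge L(M_0,\eta)$. It dominates $U$ on the parabolic boundary, by (3.2) and the bound $U\le M_0$. Hence $U(X_0,T)\le-p_0$ for $T\le T_1$.

In particular, $\sup_XU$ is attained and is continuous in $T$, so $T_*$ exists. Taking $M_0=K+1$ proves (2).

Let $X_*$ be a maximum point at time $T_*$. In the variables $(X/\sqrt\beta,T/\alpha)$, the function $U$ solves the heat equation with a source. Both $U$ and the source are uniformly bounded on the backward unit cylinder at $(X_*,T_*)$. The interior gradient estimate gives (3). ∎

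### 3.3. Analysis in the third chart

In the exit chart, the amplitude of $u$ is the radial variable. We have to carry it from a small value to order one. The next lemma is written in the fast variables $y=x/\sqrt d$ and $s=t/\varepsilon$. It is important that its hypothesis involves only a mean value.

**Lemma 3.6.** *Let $0<\theta<h_+(0)$ and $0<r\le1$. There are $M,\varrho_0,c>0$ such that the following holds for $\varrho\le\varrho_0$ and $\ell=r\varrho^{-1/2}$. Suppose that*

$$v\ge-\varrho^2,\qquad u\ge-2\varrho\qquad\text{on }B_{2\ell}\times[0,2\ell^2],$$

*and that the mean of $u_+(\cdot,0)$ over $B_\ell$ is at least $M\varrho$. Then $u(\cdot,s)\ge\theta$ on $B_{c\ell}$ for some $s\le2\ell^2$.*

*Proof.* Fix $\theta'\in(\theta,h_+(0))$. We claim that

$$f(z-2\varrho,v)\ge c_1z^2-C_1\varrho z\qquad\text{for }0\le z\le\theta'.\tag{3.4}$$

For $z\le\varrho/2$, the left-hand side is at least $\varrho^2$, by (2.1) and $f_v>0$. For $z\ge\varrho/2$, use $f(w,v)\ge cw^2-C\varrho^2$ on $[-2\varrho,\theta']$.

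By (3.4), the function $z=\min\{u+2\varrho,\theta'\}$ is a nonnegative supersolution of $\partial_s-\Delta+C_1\varrho$. Since $u$ is bounded, its initial mean over $B_\ell$ is at least $cM\varrho$. The Dirichlet heat kernel of $B_{2\ell}$ then gives

$$z(\cdot,\ell^2)\ge c_2M\varrho\qquad\text{on }B_\ell .$$

For $s\ge\ell^2$ we use the barrier

$$w=\ell^{-2}Z(s/\ell^2)\,p^3,\qquad p=1-|y|^2/\ell^2 .$$

We have $\ell^2\Delta p^3=24p-(24+6N)p^2$. By (3.4), $w-2\varrho$ is therefore a subsolution in $B_\ell$ as long as $w\le\theta'$ and

$$Z'/Z+C_1\le24p^{-2}-(24+6N)p^{-1}+c_1Zp^3\qquad(0<p\le1).$$

Since $\max\{p^{-2},Zp^3\}\ge Z^{2/5}$, the right-hand side is at least $2c_3Z^{2/5}-C$. Thus, for large $M$, we may take

$$Z'=c_3Z^{7/5},\qquad Z(1)=c_2r^2M.$$

This function explodes before time $2$ if $M$ is large. When $\ell^{-2}Z$ reaches $\theta'$, comparison gives $u\ge\theta'p^3-2\varrho$. This is at least $\theta$ on $B_{c\ell}$ for small $c$ and $\varrho_0$. ∎

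## 4. Propagation away from the singularity

We return to the original variables and assume that $\varepsilon^2/d\to0$. Consider a sequence along which $v\to\tilde v$ and $\nabla v\to\nabla\tilde v$ locally uniformly. We say that the *upper phase holds* on an open space-time set if $u\to h_+(\tilde v)$ locally uniformly there. The lower phase is defined in the same way. Every statement below has a counterpart under $(u,v)\mapsto(-u,-v)$.

**Lemma 4.1.** *Let $O\subset\mathbb T^N$ be open and $0<s_0<s_1$.*

1. *The upper phase holds on $\{\tilde v>v_+\}$.*
2. *Suppose that $\tilde v>v_-$ on $\overline O\times[s_0,s_1]$, and that $u\to h_+(\tilde v)$ uniformly on the parabolic boundary of this cylinder. Then the same is true inside.*
3. *For each $v_1\in(v_M,v_+)$ there is $R_0$ with the following property. Let $O$ be connected and $\tilde v>v_1$ on $\overline O\times[s_0,s_1]$. Suppose that $u\ge h_+(v_1)$ on balls of radius $R_0\sqrt d$, centered in a compact subset of $O$, at times tending to $s\in(s_0,s_1)$. Then the upper phase holds on $O\times(s,s_1)$.*

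*Proof.* Part (1) follows from Lemma 2.1. For (2), let $w$ be smooth with $|w-\tilde v|<\eta/3$. For small fixed $\eta$, the functions $h_+(w\pm\eta)$ are barriers once $\varepsilon$ and $d$ are small.

For (3), let $F(z)=\int_{h_-(v_1)}^zf(w,v_1)\,dw$ on $[h_-(v_1),h_+(v_1)]$, extended by constants. Minimize

$$\int_{B_{R_0}}\big(\tfrac12|\nabla z|^2-F(z)\big)\,dy$$

with boundary value $h_-(v_1)$. Since $v_1>v_M$, we have $F(h_+(v_1))>0$, so the minimum is negative for large $R_0$. The minimizer is then nonconstant, belongs to $C^2(\overline{B_{R_0}})$, and satisfies

$$\Delta z+f(z,v_1)=0,\qquad h_-(v_1)\le z\le h_+(v_1).$$

At a maximum point of $z$ we have $f(z,v_1)\ge0$. Hence $\max z$ is at least the middle zero of $f(\cdot,v_1)$.

By Lemma 2.1, $u\ge h_-(v_1)$ on compact subsets of $O\times(s_0,s_1]$. Also $f(z,v)\ge f(z,v_1)+c$ there. It follows that $z((x-\xi(t))/\sqrt d)$ is a subsolution in its moving ball whenever

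$$|\xi'|\le c'\sqrt d/\varepsilon .$$

Start it in the given ball, move it along a path in $O$, and stop it when its maximum sits at a prescribed point. This takes a time $O(\varepsilon/\sqrt d)=o(1)$, uniformly for points in a compact subset of $O$.

Therefore $u\ge\max z$ on compact subsets of $O\times(s,s_1)$. Since $f(w,\tilde v)>0$ for $\max z\le w<h_+(\tilde v)$, Lemma 2.1 completes the proof. ∎

Part (3) has a macroscopic consequence. If $O$ is connected, $\tilde v>v_M$ on $\overline O\times[s_0,s_1]$, and the upper phase holds near one interior point $(x,s)$, then it holds on $O\times(s,s_1)$.

## 5. Main result with proof

**Theorem 5.1 (Detailed version of Theorem 1.1).** *Let $(u,v)$ solve (1.1), and let $\varepsilon,d\to0$.*

**(T1)** *Suppose that the first contact is generic. For $\theta\in(u_L,h_+(v_+))$, let $t_\theta$ be the first time at which $\max_xu=\theta$. Then*

$$t_\theta-t_c=(1+o(1))\,t^*,\qquad t^*=(\varepsilon^2/\omega)^{1/3}\,\Omega(dA/\varepsilon).$$

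*Moreover, with $\delta=(\varepsilon+d)^{1/3}$,*

$$u=u_L+\frac{2(\varepsilon\omega)^{1/3}}{f_{uu}(u_L,v_+)}\,U_{dA/\varepsilon}\Big(\frac{(\varepsilon\omega)^{1/6}}{\sqrt d}(x-x_c),\ \Big(\frac\omega{\varepsilon^2}\Big)^{1/3}(t-t_c)\Big)+o(\delta).$$

*This holds uniformly for $|x-x_c|\le L_0\delta$ and $-L_0\delta^2\le t-t_c\le(1-\eta_0)t^*$, for any fixed $L_0,\eta_0>0$.*

**(T2)** *Suppose that $\varepsilon^2/d\to0$, and let $(u^\infty,v^\infty,P)$ be a regular solution of (2.2) on $[0,t_{\max})$. Then $v\to v^\infty$ locally uniformly on $\mathbb T^N\times[0,t_{\max})$, and $u\to u^\infty$ locally uniformly on*

$$\{(x,t):0<t<t_{\max},\ t\ne t_i,\ x\notin\Gamma(t)\}.$$

*Proof of (T1).* We use the coordinates (2.1) and the variables of Section 3.2, so that $t^*=\delta^2\Omega_\alpha$. Put $\lambda=4C_*+4$, and fix $\eta>0$ with $(\lambda+2)\eta\le1$.

*Step 1: control of the slow variable.* Let $I=[-T_0\delta^2,C_*\delta^2]$. Proposition 3.1 and the boundedness of $g$ give

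$$|v-v^0|\le C\delta^2\qquad\text{on }\mathbb T^N\times I.\tag{5.1}$$

This has the same order as the delay and must be improved.

Let $M$ be the constant of Lemma 3.6 for $\theta$ and $r=1$. Take a small $\varrho\le\varrho_0$, independent of $\delta$, with $M\varrho<\theta$. Choose $r_1>0$ such that $|v^0|\le\varrho^2/2$ for $|x|\le3r_1$ and $|t|\le r_1^2$. By (5.1) and Lemma 2.1,

$$|v|\le\varrho^2,\qquad u\ge-2\varrho\qquad\text{on }B_{2r_1}\times I .$$

Let $t^\sharp$ be the first time in $I$ at which $u_+$ has mean $M\varrho$ over some ball of radius $\sqrt{d/\varrho}$ centered in $\overline{B_{r_1}}$. If there is no such time, let $t^\sharp$ be the right endpoint of $I$.

On $B_{r_1}\times I$ we have $|g(u,v,x)-S|\le C(u_++\varrho)$. Let $\mathcal K_\tau$ be the heat kernel of $D\Delta$. For $\tau\ge d/\varrho$,

$$\mathcal K_\tau(y)\le C\,\mathcal K_{2\tau}(y')\qquad\text{if }|y-y'|\le\sqrt{d/\varrho}.$$

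Hence, before $t^\sharp$, the convolution of $\mathcal K_\tau$ with $u_+1_{B_{r_1/2}}$ is at most $CM\varrho$.

In Duhamel's formula for $v-v^0$, time lags smaller than $d/\varrho$ contribute $O(\delta^3/\varrho)$. Sources outside $B_{r_1/2}$ contribute an exponentially small amount in $B_{r_1/4}$. Therefore

$$|v-v^0|\le(C\varrho+o(1))\,\delta^2\qquad\text{for }|x|\le r_1/4,\ t\le t^\sharp,\tag{5.2}$$

where $C$ is independent of $\varrho$.

Now consider

$$Q=\{|x|\le r_0,\ -r_0^2\le t\le t^\sharp\},\qquad\rho=|q(x)-t|^{1/2}=\delta|\sigma|^{1/2}.$$

In $Q$ we have $\sigma\le C_*$ and $|T|+q(X)\le|\sigma|+2C_*$. Choose first $r_0$, then $\varrho$, and then $\delta$ sufficiently small. By (2.1), Proposition 3.1, (5.1) and (5.2),

$$\big|\delta^{-2}f(\delta W,v)-W^2-\sigma\big|\le\tfrac\eta2\,(W^2+|\sigma|+1)\qquad\text{in }Q,\tag{5.3}$$

whenever $|\delta W|\le4(1+\operatorname{tr}A)^{1/2}r_0$. All barriers below take values in this range, by (3.3). We also choose $r_0$ so that, on the parabolic boundary of $Q$,

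$$|h_-(v^0)+\rho|\le\tfrac\eta4\rho,\qquad\rho\ge cr_0 .\tag{5.4}$$

*Step 2: the jump does not occur earlier.* Set

$$W^+=(1-\eta)\,U(X,T+\lambda\eta),\qquad T<\Omega_\alpha-(\lambda+1)\eta .$$

By Proposition 3.5(1), $W^+\le K$. Furthermore,

$$\mathcal PW^+=\frac{(W^+)^2}{1-\eta}+(1-\eta)(\sigma+\lambda\eta)\ge(W^+)^2+\sigma+\eta\big((W^+)^2+|\sigma|+1\big).$$

By (5.3), $\delta W^+$ is a supersolution in $Q$.

Up to the first time at which $\max u=\delta^{1/2}$, Lemma 2.1 gives $u=h_-(v^0)+o(1)$ on the parabolic boundary of $Q$. It also gives $u<0$ for $|x|\ge r_0$ and $t\in I$. Moreover, $t^\sharp$ cannot occur before that time, unless it is the endpoint of $I$.

On the parabolic boundary, (3.3) and (5.4) yield

$$\delta W^+\ge-(1-\eta)\rho-C\delta\ge u.$$

Comparison gives $u\le\delta W^+\le K\delta<\delta^{1/2}$. Thus the level $\delta^{1/2}$ is not reached while $T<\Omega_\alpha-(\lambda+1)\eta$, and

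$$\min\{t_\theta,t^\sharp\}\ge(\Omega_\alpha-(\lambda+1)\eta)\,\delta^2.\tag{5.5}$$

*Step 3: the jump does not occur later.* Since $U_T\ge0$, the function $U(X,\min\{T,T_*\})$ is a subsolution of (3.1). Set

$$W^-=(1+\eta)\,\Psi_n\big(U(X,\min\{T-(\lambda+1)\eta,\,T_*\})\big).$$

Lemma 3.4 gives

$$\mathcal PW^-\le\frac{(W^-)^2}{1+\eta}+(1+\eta)(\sigma-\lambda\eta)\le(W^-)^2+\sigma-\tfrac\eta2\big((W^-)^2+|\sigma|+1\big).$$

For fixed $n$ and small $\delta$, the function $\delta W^-$ is thus a subsolution in $Q$. On the parabolic boundary, (3.2), Proposition 3.5(2), (5.4) and Lemma 2.1 give

$$\delta W^-\le-(1+\eta/2)\rho+o(1)\le u .$$

Hence $u\ge\delta W^-$ in $Q$.

Suppose that $t^\sharp>(\Omega_\alpha+(\lambda+2)\eta)\delta^2$. At $T=T_*+(\lambda+1)\eta$, Proposition 3.5(3) shows that $u\ge\delta\Psi_n(K)$ on a ball centered at $x=\delta X_*$. In the fast variable $y$, this ball has radius $r\delta^{-1/2}$.

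By (3.3) and (5.1), there is $L'\ge1$, independent of $n$, such that

$$v\ge-(L'\delta)^2,\qquad u\ge-2L'\delta\qquad\text{for }|X|\le L+1,\ 0\le t\le t^\sharp .$$

Apply Lemma 3.6 with $L'\delta$ in place of $\varrho$, and with a radius parameter $r'\le r$ satisfying $2r'^2\le\eta$. Its hypothesis on the mean holds if $n$ is large.

Within a further time $2\varepsilon r'^2/(L'\delta)\le\eta\delta^2$, we obtain $u\ge\theta$ on a ball of radius $c\sqrt{d/\delta}$. For small $\delta$ this radius exceeds $\sqrt{d/\varrho}$. Since $\theta>M\varrho$, this contradicts the definition of $t^\sharp$.

Consequently $t^\sharp\le(\Omega_\alpha+(\lambda+2)\eta)\delta^2$. A second application of Lemma 3.6, now at time $t^\sharp$ and with the fixed $\varrho$, gives

$$t_\theta\le t^\sharp+2\varepsilon/\varrho\le(\Omega_\alpha+(\lambda+2)\eta)\,\delta^2+o(\delta^2).$$

Combining this with (5.5) and (3.3), and letting $\eta\to0$, proves the formula for $t_\theta$.

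Finally, for $T\le(1-\eta_0)\Omega_\alpha$ and small $\eta$, the two barriers give

$$(1+\eta)\,U(X,T-(\lambda+1)\eta)\le u/\delta\le(1-\eta)\,U(X,T+\lambda\eta).$$

Apply Proposition 3.5(1) with a fixed parameter depending only on $\eta_0$. On bounded sets it shows that both sides equal $U(X,T)+O(\eta)$, uniformly in $\alpha$. Undoing the rescalings proves the profile formula. ∎

*Proof of (T2).* By Section 2.1, every sequence $(\varepsilon,d)\to0$ has a subsequence along which $v$ and $\nabla v$ converge locally uniformly. Denote the limit of $v$ by $\tilde v$. It suffices to prove the assertion along such a subsequence.

For short times, $u_L$ is a supersolution. Lemma 2.1 then gives the lower phase, and uniqueness for the reduced problem gives $\tilde v=v^\infty$. Let $\tau>0$ be the supremum of the times up to which the assertion holds. We assume $\tau<t_{\max}$ and extend the assertion beyond $\tau$.

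*Step 1: phases near an interface.* Choose a smooth vector field transverse to $\Gamma(\tau+)$. Let $\mathcal N$ be a thin neighbourhood of $\Gamma(\tau+)$ made of its flow segments.

For $t$ near $\tau$, both $\tilde v$ and $v^\infty$ are strictly monotone along these segments, with derivatives bounded away from zero. Both exceed $v_M$ on the inner boundary $\partial\mathcal N\cap P(\tau+)$, and both are below $v_M$ on the outer boundary. Define $\tilde P(t)$ to be $P(\tau+)$ outside $\mathcal N$ and $\{\tilde v(\cdot,t)>v_M\}$ inside $\mathcal N$.

Suppose first that $\tau$ is not a switching time. The upper phase holds near the inner boundary shortly before $\tau$. By Lemma 4.1(3), it continues to hold there on a time interval around $\tau$.

Every point of $\mathcal N\cap\tilde P(t)$ is joined to the inner boundary by a segment on which $\tilde v>v_M$. Thus Lemma 4.1(3) gives the upper phase at these points too. By (R2) and Lemma 4.1(2), it also holds on $P(\tau+)\setminus\mathcal N$. Symmetrically, the lower phase holds off $\overline{\tilde P(t)}$.

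*Step 2: nucleation.* Now let $\tau=t_i$. By symmetry we may assume that $v^\infty(x_i,\tau)=v_+$. By (R1), $\overline{G_i}$ is disjoint from $\overline{P(\tau-)}$. Step 1 therefore still applies to the old upper phase and to the lower phase outside $G_i$.

It remains to prove that the upper phase holds near $x_i$ immediately after $\tau$. Once this is known, Lemma 4.1(3) spreads it over $G_i\setminus\mathcal N$, and Step 1 treats the adjacent part of $\mathcal N$.

Normalize $f$ as in (2.1), so that $u_L=v_+=0$. Put $v_1=v_M/2$ and $\theta=h_+(v_1)$. Let $M$ be given by Lemma 3.6 for $\theta$ and $r=1$. For small fixed $\varrho$, choose a cylinder around $(x_i,\tau)$, of radius at most $\varrho$, on which eventually

$$|v|\le\varrho^2,\qquad u\ge-2\varrho.$$

In a smaller cylinder, define $t^\sharp$ by mean values as in the proof of (T1). The lower phase holds there before $\tau$, so $\liminf t^\sharp\ge\tau$.

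Suppose that $t^\sharp\ge\tau+s_0$ along a subsequence, for some $s_0>0$. Near $x_i$ and for $\tau<t<\tau+s_0$, every weak limit of $u_+$ is then at most $M\varrho$. Hence

$$\partial_t\tilde v-D\Delta\tilde v\ge g(0,0,x_i)-C\varrho$$

there, and the left-hand side is bounded everywhere.

By interior Schauder estimates, $v^\infty$ is of class $C^{2,1}$ near $x_i$ for $t\le\tau$. Duhamel's formula gives, as $s\downarrow0$,

$$\tilde v(x_i,\tau+s)\ge s\big(\partial_tv^\infty(x_i,\tau-)-C\varrho\big)+o(s).$$

By (R3), this is positive if $\varrho$ and $s$ are small. Lemma 4.1(1) then gives the upper phase near $(x_i,\tau+s)$, which contradicts $t^\sharp\ge\tau+s_0$.

Thus $t^\sharp\to\tau$. At times tending to $\tau$, Lemma 3.6 produces balls of radius $c\sqrt{d/\varrho}$ on which $u\ge h_+(v_1)$. For small $\varrho$ this radius exceeds $R_0\sqrt d$, and Lemma 4.1(3) gives the upper phase near $x_i$.

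*Step 3: identification of the limit.* In both cases, $(\tilde v,\tilde P)$ solves (2.2) on a short interval after $\tau$. Let $e(t)=\|(\tilde v-v^\infty)(t)\|_\infty$, so that $e(\tau)=0$.

By (R2), the functions $h_\pm$ are Lipschitz on the relevant ranges. The two source terms therefore differ by at most $Ce(t)$ outside the set

$$\{x\in\mathcal N:|v^\infty(x,t)-v_M|\le e(t)\}.$$

On this set they are bounded. The set lies within distance $Ce(t)$ of a compact $C^1$ hypersurface, with bounds uniform in $t$. The integral of $\mathcal K_s$ over it is thus at most $Cs^{-1/2}e(t)$. Hence

$$e(t)\le C\int_\tau^t(t-s)^{-1/2}e(s)\,ds,$$

and $e=0$. It follows that $\tilde P=P$, and the assertion holds beyond $\tau$. This contradiction proves (T2). ∎

**Remark 5.2.** Steps 1 and 2 construct $(\tilde v,\tilde P)$ without using $v^\infty$ after time $\tau$. They therefore also prove local existence for (2.2), and Step 3 gives uniqueness. In particular, a regular solution exists beyond a generic first contact whenever $v_M$ is a regular value of $v^0(\cdot,t_c)$.

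## 6. Conclusion & Outlook

We have described the passage of (1.1) through a fold that is reached at one point in space. Including the domain in the blow-up replaces the Riccati equation of the planar theory by the PDE (1.2). Its explosion time gives the delay uniformly in $d/\varepsilon$, and its distinguished solution gives the profile. For $d\gg\varepsilon^2$, the local jump then switches a whole component of the region beyond the Maxwell value.

The sharp delay is proved for the first jump, while for later jumps we prove convergence without a rate. The limit is continued only as long as it is regular, so topological changes of Maxwell interfaces are not covered. For $d$ of order $\varepsilon^2$, part (T1) applies, but fronts move at finite speed and a different limit problem is expected afterwards. Finally, the proofs rely on the fast variable being scalar. We expect (1.2) to govern simple folds of fast systems with several components as well.
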